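\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf On the monotonicity of optimal ordering strategies\\[2pt]
for inventory models with order crossover}\\[8pt]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
In the periodic-review backlog model with i.i.d.\ lead times, orders can
overtake one another, and the form of the optimal strategy is unknown. The
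optimal order was recently shown to be nonincreasing in the stock when the
longest and shortest lead times differ by at most two periods. We prove that
this is the only such case. For every other lead time distribution with
finite mean, there are a three-point demand distribution and linear costs
under which every optimal strategy responds, on average, to a larger demand
with a smaller order. The result holds for real and for integer quantities,
whether or not the arrival dates of outstanding orders are known.

\vspace{0.1cm}
\noindent AMS 2020 Subject Classifications: 90B05, 90C40, 93E20
\end{abstract}

\section{Introduction}

In the classical single-item inventory problem, orders are chosen so as to
minimize the long-run average cost of holding stock and backlogging demand.
A base-stock strategy is optimal when the lead time is fixed. Kaplan
\cite{Kap} extended this to random lead times under which orders arrive in
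the sequence in which they were placed; see also Ehrhardt \cite{Ehr}.

This paper concerns independent lead times, under which orders may cross.
Zalkind \cite{Zal} observed that base-stock strategies can then be improved
upon, and the optimal strategy has remained uncharacterized (see Zipkin
\cite[p.~410]{Zip}). Much of the literature studies tractable classes:
base-stock strategies in \cite{Zal} and Robinson et al.\ \cite{RBT}, weighted
inventory positions in Srinivasan et al.\ \cite{SNT} and Stolyar and Wang
\cite{SW}, proportional responses in Disney et al.\ \cite{DMWW}, and a
combination of the last two in Wang \cite{Wan}. All of these are
\emph{monotone}: with the outstanding orders held fixed, more stock never
leads to a larger order. In other models with a multidimensional state, such
as the lost-sales model, the optimal strategy is known to be monotone (see
Zipkin \cite{Zip2}).

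The closest earlier work is \cite{Wan}. Call the difference $R$ between the
longest and the shortest lead time the \emph{range}; orders can cross if and
only if $R\geq2$. For $R=2$, Wang proves a chain of inequalities for the
optimal order, which implies monotonicity. For $R=3$ and $R=4$, he finds
numerically that the inequality comparing stock with an outstanding order can
fail. He also gives a finite-horizon example in which no position with fixed
weights reproduces the optimal orders. These results leave open whether the
optimal order decreases in the stock when $R\geq3$.

Our aim is to decide this question for each lead time distribution. We show
that a monotone strategy is optimal for all demand distributions and costs
\emph{if and only if} $R\leq2$. When $R\geq3$, including the case of
unbounded lead times, we construct instances in which the infimum of the
average cost over monotone strategies is strictly larger than the optimal
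cost. In particular, no state-dependent base-stock strategy is optimal,
however its level depends on the outstanding orders. For finite $R$ and
integer quantities the conclusion is explicit: with nothing outstanding, it
is optimal to order $R-1$ units at net inventory $0$, but only one unit at
net inventory $-1$.

The reason is as follows. Suppose that backlog is very expensive and that
stock above a target level is slow to clear. When one unit is backlogged,
each of the next $R$ orders may be the first to arrive, so a unit has to be
ordered in each of these periods until an arrival is assured. All these units
are eventually delivered. The first order must leave room for them below the
target, and it is therefore smaller than it would be without the backlog.

The proof does not require the value function. We decompose the backlog
according to the time of the last demand, and obtain a lower bound on the
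cost of every strategy, with explicit penalties for three kinds of deviation.
We compare it with the cost of a simple strategy. A near-optimal strategy
must keep all three penalties small, and this determines its response to
demand.

Section \ref{sec_prelim} formulates the problem and recalls the results of
\cite{Wan}. Section \ref{sec_strategy} introduces the instances and the
comparison strategy, and bounds its cost. The lower bound is derived in
Section \ref{sec_lower}, and the main theorem is stated and proved in Section
\ref{sec_main}. We close with examples in Section \ref{sec_examples}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Inventory processes with independent lead times}

Let $(D_t;t\geq1)$ and $(L_t;t\geq1)$ be independent i.i.d.\ sequences of
demands and lead times, with generic terms $D\geq0$ and
$L\in\{0,1,\dots\}$. We assume $\E L<\infty$ and write
\[
\mu:=\E D,\qquad \ell:=\min\{j:\p(L=j)>0\},\qquad
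R:=\sup\{j:\p(L=j)>0\}-\ell\in[0,\infty],
\]
and $\kappa_j:=\E(L-j)^+=\sum_{i\geq j}\p(L>i)$ for $j\geq0$.

The system starts empty. In period $t$, an order $q_t\geq0$ is placed, the
orders that are due are received, and then the demand $D_t$ occurs. The whole
order $q_t$ is received in period $t+L_t$. The net inventory at the end of
period $t$ and the inventory position after ordering are, respectively,
\[
I_t:=\sum_{u\leq t}q_u\ind_{\{L_u\leq t-u\}}-\sum_{u\leq t}D_u,
\qquad
z_t:=\sum_{u\leq t}q_u-\sum_{u<t}D_u,
\]
with $I_0=z_0=D_0=0$. The backlog is $Y_t:=I_t^-$. The amount ordered up to
period $s$ that is still outstanding at the end of period $s+j$ is
\[
O_s^j:=\sum_{u\leq s}q_u\ind_{\{L_u>s+j-u\}},\qquad j\geq0.
\]
As in \cite{Zal,RBT}, we shall use the representation
\begin{equation}\label{shortfall}
I_t=z_t-D_t-O_t^0.
\end{equation}

An order of age at least $R$ arrives no later than a new one. Following
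\cite{Wan}, we add such orders to the net inventory and define the
\emph{stock} at the beginning of period $t$ by
\begin{equation}\label{stock}
y_t:=\sum_{u<t}q_u\ind_{\{L_u<t-u\ \text{or}\ t-u\geq R\}}-\sum_{u<t}D_u.
\end{equation}
Then $I_{t-1}\leq y_t\leq z_t-q_t$, and $y_t=I_{t-1}$ if $R=\infty$.

\subsection{The average cost problem}

Let $\xi$ be an independent random element, used for randomization, and let
$\mathcal G_t$ be generated by $\xi$ and $(D_u,L_u)_{u<t}$. A \emph{strategy}
is a nonnegative sequence $\pi=(q_t;t\geq1)$ such that $q_t$ is
$\mathcal G_t$-measurable. Given $h,b>0$, its cost is
\[
g(\pi):=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E\big[hI_t^++bI_t^-\big].
\]
We fix a set $\mathcal A$ of admissible strategies and put
$g^*:=\inf_{\pi\in\mathcal A}g(\pi)$. We only require that $\mathcal A$
contain the integer-valued stationary strategies that depend on the net
inventory and on the sizes and ages of the outstanding orders. This covers
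the \emph{standard model}, in which a lead time is observed when the order is
received, and also the model in which it is observed just after the order is
placed. In each, orders may be real or restricted to integers.

A strategy is \emph{monotone} if, for each $t\geq 1$,
\[
q_{t+1}=\varphi_t(I_t,H_t),
\]
where $\varphi_t$ is nonincreasing in its first argument and $H_t$ is a
function of $\xi$, $(D_u)_{u<t}$ and $(L_u)_{u\leq t}$. For example, $H_t$
may list the outstanding orders. Monotone strategies need not be stationary
or Markovian. Because $(I_t+D_t,H_t)$ is independent of $D_t$, every monotone
strategy satisfies
\begin{equation}\label{mono}
\E[q_{t+1}\mid D_t=d]\leq\E[q_{t+1}\mid D_t=d']
\quad\text{for atoms $d<d'$ of $D$.}
\end{equation}

\subsection{Known structural results}

The following results are used only in the corollaries of our main theorem.
Consider the standard model with $R<\infty$ and a demand of positive mean and
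finite variance. If $R\leq1$, orders do not cross and a base-stock strategy
is optimal \cite{Kap}. For $R\geq2$, let $a=(a_1,\dots,a_{R-1})$ list the
outstanding orders of ages $1,\dots,R-1$, and let $\mathbf e_k$ be the $k$th
unit vector.

\begin{proposition}[{Wang \cite[Propositions 1 and 2, and Section 4]{Wan}}]
\label{prop_wang}
Let $2\leq R<\infty$, with quantities all real or all integer. The average
cost optimality equation has a solution on the states $(y,a)$, and its
smallest minimizer $q^*(y,a)$ defines an optimal stationary strategy.
Moreover:
\begin{enumerate}
\item[(i)] if $R=2$, then
$q^*(y,a)-1\leq q^*(y+1,a)\leq q^*(y,a+1)\leq q^*(y,a)$;
\item[(ii)] for every $R$, we have $q^*(y+1,a)\leq q^*(y,a+\mathbf e_{R-1})$.
\end{enumerate}
\end{proposition}

Part (i) is derived from $L^\natural$-convexity. For real quantities this
property does not depend on the unit of measurement, so the increment $1$ may
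be replaced by any positive number. Hence $q^*$ is monotone when $R=2$.

\section{Backlog-covering base-stock strategies}\label{sec_strategy}

From now on $R\geq3$. For an integer $K\geq2$ and a small $\eps>0$, we
consider the instance
\begin{equation}\label{instance}
\p(D=K)=\delta:=\eps^3,\quad \p(D=K+1)=\eta:=\eps^5,\quad
\p(D=0)=\theta:=1-\delta-\eta,\quad h=1,\quad b=\eps^{-4}-1.
\end{equation}
The cost of period $t$ is then $I_t+\eps^{-4}Y_t$. The symbols $O(\cdot)$ and
$o(\cdot)$ refer to $\eps\downarrow0$. They, and the constants denoted by
$C$, depend only on $K$, the law of $L$ and, in Section \ref{sec_main}, an
integer $n$. In particular $\mu=O(\eps^3)$.

Our comparison strategy $\pi^\circ\in\mathcal A$ is given by
\begin{equation}\label{ref}
q_t=\begin{cases}
y_t^- &\text{if } y_t<0,\\
\big(K-(z_{t-1}-D_{t-1})\big)^+&\text{if } y_t\geq0.
\end{cases}
\end{equation}
It raises the position to $K$ when the stock is nonnegative. Otherwise it
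orders exactly the shortage, regardless of the young outstanding orders.

\subsection{Excess and deficit}

For an arbitrary strategy, define the excess, the deficit and the newly
created excess by
\[
e_t:=(z_t-K)^+,\qquad f_t:=(K-z_t)^+,\qquad
x_t:=e_t-(z_t-q_t-K)^+.
\]
Then $z_t=K+e_t-f_t$ and $0\leq x_t\leq q_t$. Since
$z_t-q_t=z_{t-1}-D_{t-1}$, we have
\begin{equation}\label{excess}
e_t=(e_{t-1}-D_{t-1})^++x_t,\qquad t\geq1.
\end{equation}

\subsection{Expression of the expected backlog}

For $s\geq1$ and $j\geq0$, let
\[
A_{s,j}:=\{D_s>0\}\cap\{D_{s+i}=0\text{ and }L_{s+i}>j-i
\text{ for }i=1,\dots,j\}.
\]
On this event, the last demand up to period $s+j$ occurred in period $s$, and
no later order has been received by the end of period $s+j$. For fixed $t$,
the events $A_{t-j,j}$, $0\leq j<t$, are disjoint. We call
\[
v_t:=Y_t\Big(1-\sum_{j=0}^{t-1}\ind_{A_{t-j,j}}\Big)\geq0
\]
the \emph{avoidable backlog}. Set
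\[
\bar w_j:=\prod_{i=0}^{j-1}\p(L>i),\qquad w_j:=\theta^j\bar w_j,\qquad
W:=\sum_{j\geq0}w_j,\qquad \bar W:=\sum_{j\geq0}\bar w_j.
\]
Because $\p(L>j)\to0$, the sequence $\bar w_j$ decays faster than any
geometric sequence. Thus $1\leq W\leq\bar W<\infty$ and
$\sum_j j\bar w_j<\infty$. Finally, put
\begin{equation}\label{Gamma}
\Gamma:=K+\eps W+\frac{\mu}{\eps}\sum_{j\geq0}w_j\kappa_j,
\qquad
\gamma_K:=\sum_{0\leq j<R}\bar w_j(j-K)^+.
\end{equation}
Note that $\gamma_K=0$ if $K\geq R-1$, and that $\gamma_K\to0$ as
$K\to\infty$ in all cases.

\begin{lemma}\label{lem_backlog}
For every strategy and $t\geq1$,
\[
\E Y_t=\E v_t+\sum_{j=0}^{t-1}w_j\Big\{
\delta\,\E\big(K-z_{t-j}+O_{t-j}^j\big)^+
+\eta\,\E\big(K+1-z_{t-j}+O_{t-j}^j\big)^+\Big\}.
\]
\end{lemma}

\begin{proof}
On $A_{s,j}$ we have $I_{s+j}=z_s-D_s-O_s^j$. The pair $(z_s,O_s^j)$ is
measurable with respect to $\mathcal G_s\vee\sigma(L_s)$, which is
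independent of $D_s$ and $(D_u,L_u)_{u>s}$. The events
$A_{s,j}\cap\{D_s=K\}$ and $A_{s,j}\cap\{D_s=K+1\}$ have probabilities
$\delta w_j$ and $\eta w_j$. It remains to sum over $s+j=t$.
\end{proof}

\subsection{Cost of $\pi^\circ$}

\begin{proposition}\label{prop_upper}
We have $g^*\leq g(\pi^\circ)\leq\Gamma+2\gamma_K\eps^2+O(\eps^3)$.
\end{proposition}

\begin{proof}
Under $\pi^\circ$, all quantities are integers and are bounded for each fixed
$t$. Fix $T$ and write $S(X):=\sum_{t=1}^T\E X_t$. No constant below depends
on $T$.

(i) We first show that
\begin{equation}\label{basic}
v_t=0,\qquad f_t\leq KY_{t-1},\qquad x_t\leq Y_{t-1}.
\end{equation}
If there is no demand up to period $t$, then $Y_t=0$. Otherwise, let $s\leq t$
be the period of the last demand, and suppose that $A_{s,t-s}$ fails. Then
$u+L_u\leq t$ for some $u\in(s,t]$. Every order counted in $y_u$ is received
by period $u+\ell\leq t$, and there is no demand in the periods $u,\dots,t$.
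Hence $I_t\geq y_u+q_u\geq0$, which proves $v_t=0$.

If $y_t\geq0$, then $f_t=x_t=0$. If $y_t<0$, then $z_t\geq y_t+q_t=0$, so that
$f_t\leq K$, and $1\leq q_t=y_t^-\leq Y_{t-1}$. This proves \eqref{basic}.

(ii) We next bound the backlog. By \eqref{excess} and \eqref{basic},
$z_T\leq K+\sum_{t\leq T}Y_t$. Therefore
\begin{equation}\label{orders}
S(q)\leq K+\mu T+S(Y),\qquad S(O^j)\leq\kappa_jS(q),\qquad S(f)\leq KS(Y),
\end{equation}
where the second bound uses the independence of $q_u$ and $L_u$. Lemma
\ref{lem_backlog} now gives
\begin{equation}\label{SY}
S(Y)\leq\eta WT+(\delta+\eta)\sum_{j\geq0}w_j
\Big\{KS(Y)+\kappa_j\big(K+\mu T+S(Y)\big)\Big\}.
\end{equation}
The coefficient of $S(Y)$ on the right is $O(\delta)$, and
$\delta\mu=O(\eps^6)$. Thus, for small $\eps$,
\begin{equation}\label{SY2}
S(Y)\leq C(\eta T+1).
\end{equation}
Substituting this back into \eqref{SY}, we obtain
\begin{equation}\label{SY3}
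\limsup_{T\to\infty}\frac{\eps^{-4}S(Y)}{T}\leq\Gamma-K+O(\eps^4).
\end{equation}

(iii) To treat the excess, set
\[
U_s:=f_s+O_s^0,\qquad V_s:=U_s\,(K+1+Y_{s-1}).
\]
We claim that on $A_{s,j}$, with $t=s+j$,
\begin{align}
Y_t(Y_t+e_{t+1})&\leq(j+2)\ind_{\{D_s=K+1\}}+(2j+5)V_s,\label{claim1}\\
x_{t+1}e_{t+1}&\leq(j-K)^+\ind_{\{j<R,\ D_s=K+1\}}+(2j+5)V_s.\label{claim2}
\end{align}
By \eqref{basic}, both left-hand sides vanish unless $Y_t>0$, which we now
assume. As there is no demand in the periods $s+1,\dots,t$, we have
$Y_t\leq Y_s$ and $x_u\leq Y_s$ for $s<u\leq t+1$. By \eqref{shortfall},
$z_s-D_s=O_s^0-Y_s$. Hence \eqref{excess} gives
\begin{equation}\label{aux}
e_{t+1}\leq O_s^0+(j+1)Y_s.
\end{equation}
Moreover, $Y_s\leq1+U_s$ and $Y_s\leq K+1+Y_{s-1}$.

If $U_s\geq1$, then $Y_s\leq2U_s$ and
\[
x_{t+1}e_{t+1}\leq Y_t(Y_t+e_{t+1})
\leq Y_s\big(O_s^0+(j+2)Y_s\big)\leq(2j+5)V_s.
\]
If $U_s=0$, then $Y_s>0$ forces $z_s=K$, $D_s=K+1$ and $Y_s=1$, so
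\eqref{claim1} follows from \eqref{aux}. For \eqref{claim2}, suppose that
$x_{t+1}>0$, so that $y_{t+1}<0$. By \eqref{stock}, the stock is
nondecreasing from period $s+1$ to period $t+1$, and $y_{s+1}=-1$. It
therefore equals $-1$ throughout, and one unit is ordered in each of these
$j+1$ periods. Thus $z_{t+1}=j$ and $x_{t+1}\leq1$. Furthermore $j<R$, since
otherwise the order $q_{s+1}=1$ would be counted in $y_{t+1}$. This proves
the claim.

(iv) Let $\Xi:=\sum_{t=1}^T\E[Y_t(Y_t+e_{t+1})]$. Since $v_t=0$, one of the
events $A_{t-j,j}$ occurs whenever $Y_t>0$. The variable $V_s$ is independent
of $A_{s,j}$. Summing \eqref{claim1} and \eqref{claim2} gives
\begin{equation}\label{sums}
\Xi\leq C\eta T+C\delta S(V),\qquad
\sum_{t=1}^T\E[x_{t+1}e_{t+1}]\leq\gamma_K\eta T+C\delta S(V).
\end{equation}
By \eqref{shortfall} and $I_s+D_s\geq-Y_{s-1}$, we have
$O_s^0\leq z_s+Y_{s-1}$, and so $U_s\leq K+e_s+Y_{s-1}$. Consequently,
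\[
S(V)\leq(K+1)S(U)+KS(Y)+\Xi.
\]
By \eqref{orders} and \eqref{SY2}, $S(U)\leq C(\delta T+1)$. Together with the
first bound in \eqref{sums}, this shows that $S(V)\leq C(\delta T+1)$ for
small $\eps$.

For an integer $e\geq0$ we have $((e-K)^+)^2\leq e^2-e$. Squaring
\eqref{excess} therefore yields
\[
\E e_{t+1}^2\leq\E e_t^2-\delta\,\E e_t+2\,\E[x_{t+1}e_{t+1}].
\]
We sum over $t\leq T$ and use $e_1=0$ and the second bound in \eqref{sums}.
This gives
\[
S(e)\leq2\gamma_K\eps^2T+C(\delta T+1).
\]
The cost of period $t$ is at most $K+e_t+\eps^{-4}Y_t$, so the proposition
follows from this bound and \eqref{SY3}.
\end{proof}

\section{A lower bound for general strategies}\label{sec_lower}

In this section $\pi$ is any strategy with $g(\pi)<\infty$. To avoid boundary
terms, we work with the Abel means
\[
\av{X}_\alpha:=(1-\alpha)\sum_{t\geq1}\alpha^{t-1}\E X_t,
\qquad 0<\alpha<1.
\]
Fix any sequence $\alpha\uparrow1$. Only countably many processes occur below,
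so after passing to a subsequence their means converge. We denote the limits
by $\av X$. For a process with bounded Abel means of $|X|$, the limit is
unchanged by a shift of time. By the Abelian inequality for nonnegative
sequences,
\begin{equation}\label{abel}
g(\pi)\geq\av{I}+\eps^{-4}\av{Y},
\end{equation}
and $\av{|I|}_\alpha$ remains bounded as $\alpha\uparrow1$.

\begin{lemma}\label{lem_means}
The means $\av e$ and $\av f$ are finite, and
\begin{gather}
\av q=\mu,\qquad \av{O^j}=\mu\kappa_j,\qquad
\av I=K+\av e-\av f-\mu(1+\kappa_0),\label{little}\\
\av x\leq(\delta+\eta)\av e.\label{xe}
\end{gather}
Moreover, for every integer $M\geq1$,
\begin{equation}\label{minOe}
\av{O^0\wedge e}\leq M\av x+\mu\kappa_M.
\end{equation}
\end{lemma}

\begin{proof}
We have $\E I_t=\sum_{u\leq t}\E q_u\,\p(L\leq t-u)-\mu t$, and hence
\[
(1-\alpha)\av I_\alpha=\av q_\alpha\,\E[\alpha^L]-\mu.
\]
This shows that $\av q_\alpha\to\mu$. Similarly,
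\[
\av{O^j}_\alpha=\av q_\alpha\sum_{i\geq0}\alpha^i\p(L>i+j)
\longrightarrow\mu\kappa_j.
\]
By \eqref{shortfall}, the means of $|z|$ are bounded and the last identity in
\eqref{little} holds. By \eqref{excess},
$\E e_{t+1}\geq\theta\,\E e_t+\E x_{t+1}$, which gives \eqref{xe}.

For \eqref{minOe}, we show that
\begin{equation}\label{window}
O_s^0\wedge e_s\leq\sum_{s-M<u\leq s}x_u
+\sum_{u\leq s-M}q_u\ind_{\{L_u>s-u\}}.
\end{equation}
If $x_u=q_u$ for all $u\in(s-M,s]$, the right-hand side is at least $O_s^0$.
Otherwise $z_u-q_u<K$ for some such $u$. Then $e_u=x_u$, and \eqref{excess}
gives $e_s\leq x_u+\dots+x_s$. This proves \eqref{window}. The last sum in
\eqref{window} has limiting mean $\mu\sum_{i\geq M}\p(L>i)=\mu\kappa_M$.
\end{proof}

\begin{proposition}\label{prop_lower}
For small $\eps$, uniformly in $\pi$ and in the sequence $\alpha\uparrow1$,
\[
g(\pi)\geq\Gamma+\frac12\av e+\frac1{2\eps}\av f+\eps^{-4}\av v-o(\eps^2).
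\]
\end{proposition}

\begin{proof}
Since $e_sf_s=0$ and $O_s^j\leq O_s^0$,
\begin{align*}
(K-z_s+O_s^j)^+&=f_s+O_s^j-O_s^j\wedge e_s\geq f_s+O_s^j-O_s^0\wedge e_s,\\
(K+1-z_s+O_s^j)^+&\geq1-e_s.
\end{align*}
The terms in Lemma \ref{lem_backlog} are nonnegative. We keep those with
$j\leq J$, take limiting means, apply these two bounds and \eqref{little},
and let $J\to\infty$. Since $\eps^{-4}\delta=\eps^{-1}$ and
$\eps^{-4}\eta=\eps$, the result is
\[
\eps^{-4}\av Y\geq\Gamma-K+\eps^{-4}\av v
+\frac W\eps\big(\av f-\av{O^0\wedge e}\big)-\eps W\av e.
\]
By \eqref{abel} and \eqref{little}, it follows that
\[
g(\pi)\geq\Gamma+(1-\eps W)\av e+\Big(\frac W\eps-1\Big)\av f
+\eps^{-4}\av v-\frac W\eps\av{O^0\wedge e}-\mu(1+\kappa_0).
\]
Take $M=\lceil1/\eps\rceil\leq2/\eps$ in \eqref{minOe}. By \eqref{xe} and
$\delta+\eta\leq2\eps^3$,
\[
\frac W\eps\av{O^0\wedge e}\leq4\bar W\eps\av e+\frac{\bar W\mu\kappa_M}{\eps}.
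\]
The last term is $o(\eps^2)$, because $\mu=O(\eps^3)$ and $\kappa_M\to0$. As
$1\leq W\leq\bar W$, the claim follows.
\end{proof}

\section{Verification of non-monotonicity}\label{sec_main}

For a strategy of finite cost and $d\in\{K,K+1\}$, define the \emph{mean
response} to the demand $d$ by
\[
m_\pi(d):=\lim_{\alpha\uparrow1}(1-\alpha)\sum_{t\geq1}\alpha^{t-1}
\E[q_{t+1}\mid D_t=d],
\]
the limit being taken along a sequence as in Section \ref{sec_lower}. It
equals the long-run average of $\E[q_{t+1}\mid D_t=d]$ whenever that average
exists. All statements below hold for every choice of the sequence.

\begin{theorem}\label{main}
Suppose that $\E L<\infty$ and $3\leq R\leq\infty$, and consider the instance
\eqref{instance}.
\begin{enumerate}
\item[(i)] There are an integer $K\geq2$ and $\sigma>0$, depending only on the
law of $L$, such that for all small $\eps$, every strategy with
$g(\pi)\leq g^*+\sigma\eps^2$ satisfies
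\[
m_\pi(K+1)\leq m_\pi(K)-\tfrac14.
\]
In particular, every monotone strategy has $g(\pi)>g^*+\sigma\eps^2$.
\item[(ii)] If $R<\infty$, one may take $K=R-1$. With this choice, uniformly
over optimal strategies,
\[
m_\pi(K)=R-1+o(1),\qquad m_\pi(K+1)=1+o(1).
\]
\end{enumerate}
\end{theorem}

The theorem will follow from bounds on the two responses. Fix $K\geq2$ and an
integer $n$ with $3\leq n\leq R$, and set
\[
\rho:=\p(L\geq\ell+n)>0,\qquad C_n:=2n\rho^{1-n}.
\]
The constant $C_n$ does not depend on $K$. Let $\sigma\in[0,1]$ and
$\lambda:=2\gamma_K+\sigma$. In the next two lemmas, $\pi$ is a strategy with
$g(\pi)\leq g^*+\sigma\eps^2$. By Propositions \ref{prop_upper} and
\ref{prop_lower}, and by \eqref{xe},
\begin{equation}\label{small}
\begin{aligned}
\av e&\leq(2\lambda+o(1))\eps^2,&\qquad
\av f&\leq(2\lambda+o(1))\eps^3,\\
\av x&\leq(2\lambda+o(1))\eps^5,&\qquad
\av v&\leq(\lambda+o(1))\eps^6,
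\end{aligned}
\end{equation}
uniformly in $\pi$ and $\sigma$.

\begin{lemma}\label{lem_K}
We have $K-2\lambda-o(1)\leq m_\pi(K)\leq K+o(1)$.
\end{lemma}

\begin{proof}
On $\{D_t=K\}$ we have $q_{t+1}=z_{t+1}-z_t+K$, and
$q_{t+1}-x_{t+1}\leq(2K-z_t)^+$. Hence
\[
K-f_{t+1}-e_t\leq q_{t+1}\leq K+f_t+x_{t+1}.
\]
Since $z_t$ is independent of $D_t$, this gives
\[
K-\av f/\delta-\av e\leq m_\pi(K)\leq K+\av f+\av x/\delta.
\]
The claim follows from \eqref{small}.
\end{proof}

\begin{lemma}\label{lem_K1}
We have $1-o(1)\leq m_\pi(K+1)\leq K-(n-2)+C_n\lambda+o(1)$.
\end{lemma}

\begin{proof}
For $s\geq1$ and $1\leq i\leq n$, let
\[
\Lambda_{s,i}:=\{D_s=K+1\}\cap
\{D_{s+k}=0\text{ and }L_{s+k}\geq\ell+n\text{ for }1\leq k<i\}
\in\mathcal G_{s+i}.
\]
Its probability is $\eta(\theta\rho)^{i-1}$. The event $\Lambda_{s,n}$ is the
intersection of $\Lambda_{s,i}$ with an event independent of
$\mathcal G_{s+i}$. Therefore
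\begin{equation}\label{cond}
\E[X\mid\Lambda_{s,n}]=\E[X\mid\Lambda_{s,i}]
\quad\text{for every $\mathcal G_{s+i}$-measurable $X\geq0$.}
\end{equation}
Write $[X_s]$ for the limiting Abel mean, over $s$, of
$\E[X_s\mid\Lambda_{s,n}]$. By \eqref{cond}, $[q_{s+1}]=m_\pi(K+1)$. By
independence, $[e_s]=\av e$ and $[f_s]=\av f$, and both are $o(1)$.

(i) We show that each of the $n$ orders after period $s$ covers the backlog.
Let
\[
r_{s,i}:=(1-e_s-q_{s+i})^+,\qquad t:=s+i+\ell,
\]
and consider the event
\[
\Lambda_{s,i}\cap\{L_{s+i}=\ell,\ D_{s+i}=\dots=D_t=0\}.
\]
On this event, $s$ is the period of the last demand up to period $t$. The
order of period $s+i$ is received in period $t$, so $A_{s,t-s}$ fails and
$v_t=Y_t$. An order of period $s+k$ with $1\leq k<i$ is received no earlier
than period $s+k+\ell+n>t$. One with $k>i$ is received no earlier than period
$s+k+\ell>t$. Hence
\[
I_t\leq z_s-(K+1)+q_{s+i}\leq e_s-1+q_{s+i},
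\]
that is, $v_t\geq r_{s,i}$. Since $r_{s,i}$ is
$\mathcal G_{s+i}$-measurable,
\[
\E v_{s+i+\ell}\geq\eta(\theta\rho)^{i-1}\,\p(L=\ell)\,\theta^{\ell+1}\,
\E[r_{s,i}\mid\Lambda_{s,i}].
\]
By \eqref{cond} and \eqref{small},
\begin{equation}\label{r}
[r_{s,i}]\leq C\av v/\eta=O(\eps),\qquad 1\leq i\leq n.
\end{equation}
As $q_{s+i}\geq1-e_s-r_{s,i}$, we conclude that
\begin{equation}\label{cover}
[q_{s+i}]\geq1-o(1),\qquad 1\leq i\leq n.
\end{equation}
The case $i=1$ is the lower bound in the lemma.

(ii) We now bound the sum of these orders. On $\Lambda_{s,n}$,
\[
z_{s+n}=z_s-(K+1)+\sum_{i=1}^nq_{s+i}.
\]
On the other hand, \eqref{excess} gives
$z_{s+n}\leq K+e_s+\sum_{i=1}^nx_{s+i}$. Because $K+e_s-z_s=f_s$, it follows
that
\[
\sum_{i=1}^nq_{s+i}\leq K+1+f_s+\sum_{i=1}^nx_{s+i}
\quad\text{on }\Lambda_{s,n}.
\]
By \eqref{small},
\[
[x_{s+i}]\leq\frac{\av x}{\eta(\theta\rho)^{n-1}}
\leq2\lambda\rho^{1-n}+o(1).
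\]
Thus $\sum_{i=1}^n[q_{s+i}]\leq K+1+C_n\lambda+o(1)$. Subtracting
\eqref{cover} for $i=2,\dots,n$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $n=3$ and $\sigma=1/(4(2+C_3))$. Choose $K\geq2$ so large that
$2\gamma_K\leq\sigma$; if $R<\infty$, then $K=R-1$ will do. Now
$(2+C_3)\lambda\leq1/2$, and Lemmas \ref{lem_K} and \ref{lem_K1} give
\[
m_\pi(K)-m_\pi(K+1)\geq1-(2+C_3)\lambda-o(1)\geq\tfrac12-o(1).
\]
By \eqref{mono}, this is impossible for a monotone strategy when $\eps$ is
small.

(ii) Take $n=R$, $K=R-1$ and $\sigma=0$. Then $\lambda=0$ and $K-(n-2)=1$, so
the assertion follows from the same two lemmas.
\end{proof}

Combining the theorem with the known results for $R\leq2$, we obtain the
characterization announced in the introduction.

\begin{corollary}\label{cor_iff}
In the standard model, with real or integer quantities, fix a lead time
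distribution with finite mean. The following are equivalent.
\begin{enumerate}
\item[(i)] For every demand distribution of positive mean and finite variance
and all $h,b>0$, some monotone strategy is optimal.
\item[(ii)] $R\leq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $R\leq2$, use \cite{Kap} and Proposition \ref{prop_wang}(i). If $R\geq3$,
use Theorem \ref{main}(i).
\end{proof}

For integer quantities, the limits in Theorem \ref{main}(ii) are attained
exactly at two states.

\begin{corollary}\label{cor_exact}
Let $3\leq R<\infty$ and $K=R-1$, let orders be integers, and let $\eps$ be
small. Consider an optimal stationary strategy, whose order is a function of
the net inventory and the outstanding orders. When nothing is outstanding, it
orders $R-1$ units at net inventory $0$ and one unit at net inventory $-1$.
In particular, the minimizer in Proposition \ref{prop_wang} satisfies
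\[
q^*(-1,0)=1,\qquad q^*(0,0)=R-1,\qquad q^*(-1,\mathbf e_{R-1})\geq R-1.
\]
Thus $q^*$ is nonincreasing neither in the stock nor in the oldest
outstanding order.
\end{corollary}

\begin{proof}
Denote the two orders by $k_0$ and $k_{-1}$. Here \eqref{small} holds with
$\lambda=0$. The event $Q_t:=\{z_t=K,\ O_t^0=0\}$ is independent of $D_t$. On
it, $I_t=K-D_t$ and nothing is outstanding at the beginning of period $t+1$.
By integrality, $1-\ind_{Q_t}\leq e_t+f_t+O_t^0$, so
$\av{\ind_Q}=1-o(1)$.

We have $k_0\av{\ind_Q}\leq m_\pi(K)$ and
$k_{-1}\av{\ind_Q}\leq m_\pi(K+1)$. Theorem \ref{main}(ii) gives $k_0\leq K$
and $k_{-1}\leq1$. If $k_0<K$, then $f_{t+1}\geq1$ on $Q_t\cap\{D_t=K\}$.
Hence $\av f\geq\delta\av{\ind_Q}$, contrary to \eqref{small}. If $k_{-1}=0$,
then $r_{s,1}=1$ on $Q_s\cap\{D_s=K+1\}$, contrary to \eqref{r}. This
identifies both orders. The bound on $q^*(-1,\mathbf e_{R-1})$ follows from
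Proposition \ref{prop_wang}(ii).
\end{proof}

\section{Examples}\label{sec_examples}

\begin{example}[Range three]
Let $L$ have any law on $\{0,1,2,3\}$ that gives positive mass to $0$ and
$3$, and take $K=2$, so that the demand is $0$, $2$ or $3$. For integer
orders and small $\eps$, an optimal stationary strategy spends most of the
time with two units on hand and nothing on order. From there, it responds to
a demand of $2$ by ordering two units, and to a demand of $3$ by ordering
one.
\end{example}

\begin{example}[Geometric lead times]
Let $\p(L=j)=2^{-(j+1)}$ for $j\geq0$, so that $\bar w_j=2^{-j(j+1)/2}$. With
$n=3$ we have $\rho=1/8$ and $C_3=384$. For $K=4$,
\[
\gamma_4=\sum_{j\geq5}(j-4)\,2^{-j(j+1)/2}<2^{-14}.
\]
By Lemmas \ref{lem_K} and \ref{lem_K1} with $\sigma=10^{-4}$, for small $\eps$
every strategy with $g(\pi)\leq g^*+\sigma\eps^2$ satisfies
\[
m_\pi(4)\geq3.99,\qquad m_\pi(5)\leq3.1.
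\]
Monotonicity therefore fails even for memoryless lead times.
\end{example}

\begin{remark}
Our results concern the structure of optimal strategies, and do not show that
monotone heuristics perform poorly. The instances have intermittent demand
and a large backlog cost, and the gap that we prove is of order $\eps^2$,
whereas $g^*\to K$. We also do not decide whether the remaining inequality
$q^*(y+1,a)\geq q^*(y,a)-1$ of Proposition \ref{prop_wang}(i) holds when
$R\geq3$.
\end{remark}

\end{document}
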